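\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\TT{\mathbb T}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\EE{\mathbb E}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cJ{\mathcal J}
\def\ud{\,\mathrm d}\def\eps{\varepsilon}
\def\copt{c_{\rm opt}}\def\ciid{c_{\rm iid}}\def\cran{c_{\rm ran}}
\allowdisplaybreaks

\begin{document}
\title{\bf Exact Error Asymptotics and Optimal Nodes for Bayesian Quadrature via Periodic Cell Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convergence order of Bayesian quadrature with Mat\'ern-type kernels is well understood, but it does not say where the integrand should be evaluated. We answer this question asymptotically for every dimension $d$, every smoothness $\nu>0$, and every non-singular integration measure with a moment of order greater than $\nu$. Let $p$ be the density of the absolutely continuous part of the measure, and let $\theta=d/(d+\nu)$. The smallest posterior variance attainable with $n$ nodes is asymptotic to $c\,\|p\|_\theta^2\,n^{-1-2\nu/d}$, where $c$ does not depend on the measure, and optimal nodes follow the tempered density proportional to $p^\theta$. For independent nodes, under an integrability condition, we find the limit of the normalized variance and show that the same tempered density is the unique best sampling distribution. We also prove the corresponding limit theorem for the minimax error of all randomized algorithms, where adaptivity and nonlinearity do not improve even the leading constant. The constant $c$ is explicit on the line. For rules with nonnegative weights we obtain explicit constants in dimensions $8$ and $24$.
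\end{abstract}

\section{Introduction}

A positive definite kernel describes the smoothness of an unknown function and gives explicit formulas for estimating its linear functionals. In numerical integration the functional is
\[
I(f)=\int f(x)\ud\PP(x),
\]
with $\PP$ a probability measure on $\RR^d$. Bayesian quadrature (BQ) \cite{OHagan,Briol19} places a Gaussian process prior with kernel $k$ on $f$ and conditions on the vector $\mathbf F_n$ of values at a design $X_n=(x_1,\dots,x_n)$. The posterior mean and variance of $I(f)$ are
\begin{equation}\label{eq:bq}
\widehat I(f)=\mathbf z_n^\top\mathbf K_n^{-1}\mathbf F_n,\qquad
e(X_n,\PP)^2=\iint k\ud\PP\ud\PP-\mathbf z_n^\top\mathbf K_n^{-1}\mathbf z_n ,
\end{equation}
where $\mathbf K_n$ is the kernel matrix and $\mathbf z_n$ has entries $\int k(x_i,\cdot)\ud\PP$. The variance is also the squared worst-case error over the unit ball of the reproducing kernel Hilbert space (RKHS).

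For a Mat\'ern kernel of smoothness $\nu$, put $\tau=\nu+d/2$. The best squared error has order $n^{-2\tau/d}$ \cite{Novak,Kanagawa}. Zhu and Li \cite{ZhuLi} recently showed that finite-feature versions of \eqref{eq:bq} keep this order for bounded densities on a box, with a logarithmic loss for random designs. They list irregular domains and more general measures among the open directions.

The weights in \eqref{eq:bq} are already optimal, so what remains to be chosen is the design. Convergence orders give little guidance here: on a box, all node densities bounded above and below lead to the same order. This leaves three questions.
\begin{itemize}
\item How does the smallest possible error depend on $\PP$, and how are the best nodes distributed? Sacks and Ylvisaker \cite{SY} initiated this problem on the line.
\item From which distribution should independent nodes be drawn? This is the sampling problem for kernel quadrature \cite{Briol17}.
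\item What is the limit of performance if the algorithm may be randomized, adaptive and nonlinear?
\end{itemize}

\subsection{Main results and contributions}

One density answers all three questions. Let $p$ be the density of the absolutely continuous part of $\PP$, and define
\begin{equation}\label{eq:exponents}
\gamma=\frac{2\tau}{d},\qquad \theta=\frac{2}{\gamma+1}=\frac{d}{d+\nu},\qquad
q_*=\frac{p^\theta}{\int p^\theta},\qquad
\cJ(q)=\int_{\{p>0\}}p^2q^{-\gamma}.
\end{equation}
Write $\|p\|_\theta=(\int|p|^\theta)^{1/\theta}$. If $0<\|p\|_\theta<\infty$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\cJ(q)\ge\|p\|_\theta^2\quad\text{whenever } q\ge0,\ \textstyle\int q\le1,\qquad\text{with equality only for }q=q_* .
\end{equation}

The first contribution is a limit theorem for optimal designs. The smallest posterior variance is asymptotically a constant times $\|p\|_\theta^2n^{-\gamma}$, and every asymptotically optimal sequence of designs has limiting density $q_*$. No regularity is required of $p$ or its support, and a singular part of $\PP$ contributes nothing to the limit.

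The second contribution concerns independent nodes with density $q$. The normalized posterior variance converges to a constant times $\cJ(q)$, so $q_*$ is the unique best sampling density. For a Gaussian measure, this means inflating the covariance by $1+\nu/d$.

The third contribution is a sharp minimax theorem over all randomized algorithms. Their best mean squared error is asymptotically a constant times $\|p\|_\theta^2n^{-\gamma-1}$, and nonadaptive linear rules attain it.

Finally, we evaluate the optimal constant for $d=1$, and for nonnegative weights when $d=8$ or $24$. In the other cases the constants are characterized by problems on the flat torus, but we do not have closed forms. Table~\ref{tab:results} collects the results.

\begin{table}[t]
\centering
\caption{Asymptotic squared errors, for kernels normalized so that $s_k=1$ in Assumption~\ref{as:kernel}. The constants depend only on $d$ and $\nu$.}\label{tab:results}
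\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Method & Squared error & Result\\
\midrule
Any nodes with limiting density $q$ & at least $\copt\,\cJ(q)\,n^{-\gamma}$ & Theorem~\ref{thm:lower}\\
Optimal nodes & $\copt\,\|p\|_\theta^2\,n^{-\gamma}$ & Theorem~\ref{thm:opt}\\
Independent nodes with density $q$ & $\ciid\,\cJ(q)\,n^{-\gamma}$ & Theorem~\ref{thm:iid}\\
Best randomized algorithm & $\cran\,\|p\|_\theta^2\,n^{-\gamma-1}$ & Theorem~\ref{thm:ran}\\
Best nonnegative rule, $d=8,24$ & $c_\Lambda\,\|p\|_\theta^2\,n^{-\gamma}$ & Theorem~\ref{thm:pos}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work and comparison}

Most of the literature concerns orders. The optimal deterministic and randomized orders go back to Bakhvalov; see \cite{Novak}, and \cite{Cai} for kernel formulations with noise. Krieg and Sonnleitner \cite{KS} proved that uniform random nodes lose no logarithmic factor, and \cite[Theorem 5.7]{MK} states the consequence for BQ. Bandoni, Robert and Stoehr \cite{BRS} obtain the worst-case order up to a logarithm for integer $\tau$ on compact and unbounded domains. Bach \cite{Bach} constructs a sampling density that optimizes an upper bound. Briol et al.\ \cite{Briol17} observed that sampling from $\PP$ can be far from optimal and searched numerically over tempered distributions. Theorem~\ref{thm:iid} identifies the correct temperature for finitely smooth kernels.

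Exact asymptotics over all designs are classical on the line for covariances of integer order \cite{SY,Ritter}. In higher dimensions they are known within special families. Sobolev's theory \cite{Sobolev} treats lattice rules. Stein \cite{Stein} treats locally lattice designs of varying density in the plane, and conjectures that the best of them is asymptotically optimal among all rules. To our knowledge, neither the existence of the limit over all designs nor the distribution of optimal nodes was previously established for $d\ge2$. Theorem~\ref{thm:opt} establishes both and reduces the question of lattice optimality to the value of one number.

The results parallel Zador's theorem in vector quantization \cite{Zador,GL}. As in that theory, we compare with uniform measures on cubes and control remainders by a bound of Pierce type. The additional difficulty is that the posterior variance is not a sum over Voronoi cells: the weights are signed and globally coupled, and for noninteger $\tau$ the norm is nonlocal. The closest variational result known to us is the limit theorem of Buttazzo, Santambrogio and Varchon \cite{BSV} for optimally placed Dirichlet balls for the Laplacian.

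The proofs use several established ideas. These are the adaptive partitions of Birman and Solomyak \cite{BS}, local hole sizes as in \cite{KS}, and nearly least favorable Gaussian priors as in Pinsker's theorem \cite{Pinsker}. For the constants we use the rank argument of \cite{Vybiral} and the linear programming method of \cite{CK,CKMRV}, passing from Gaussians to power laws as in \cite{PS}.

Throughout, $U=[0,1)^d$ is identified with the torus $\TT=\RR^d/\ZZ^d$, and $\widehat u(\xi)=\int u(x)e^{-i\xi\cdot x}\ud x$. An integrable function is identified with the measure of which it is the density. The constants $C$, $c$ and those in $\lesssim$ never depend on $n$.

Section~\ref{sec:setup} defines the errors and the cell problems. Section~\ref{sec:main} treats fixed and random designs, and Section~\ref{sec:ran} treats general algorithms. Sections~\ref{sec:examples}--\ref{sec:discussion} give examples, consequences and open questions. All proofs are in the appendices.

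\section{Quadrature errors and periodic cell problems}\label{sec:setup}

\subsection{Error criteria}

Let $\|\cdot\|$ be the RKHS norm. For a finite signed measure $\mu$ and a finite design $X$, orthogonal projection gives
\[
e(X,\mu):=\min_w\sup_{\|f\|\le1}\Big|\int f\ud\mu-\sum_{x\in X}w_xf(x)\Big|
=\sup\Big\{\int u\ud\mu:\ \|u\|\le1,\ u|_X=0\Big\}.
\]
This agrees with \eqref{eq:bq}. It is a seminorm in $\mu$ and decreases when nodes are added. Repeated nodes are allowed. Let $e_n(\mu)$ be its infimum over designs with $n$ nodes, and let $e_n^+(\mu)$ be the corresponding infimum with nonnegative weights.

A randomized algorithm $\mathcal A$ with budget $n$ chooses $n$ nodes in turn. Each node, and the final output, is a measurable function of a random seed and the values seen so far. Put
\[
r_n(\mu)^2=\inf_{\mathcal A}\sup_{\|f\|\le1}\EE\Big(\mathcal A(f)-\int f\ud\mu\Big)^2 .
\]
Define $r_n^{\rm lin}(\mu)$ in the same way using only \emph{random rules} $\sum_xw_xf(x)$, whose nodes and weights are drawn without reference to $f$.

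\subsection{Cell constants}

For a periodic function $v$ with Fourier coefficients $v_z$, let $|v|_\TT^2=\sum_{z\in\ZZ^d}|2\pi z|^{2\tau}|v_z|^2$. For a nonempty finite $Y\subset\TT$ and a bounded function $h$, define
\[
V_h(Y)=\sup\Big\{\Big(\int_Uhv\Big)^2:\ |v|_\TT\le1,\ v|_Y=0\Big\},\qquad V=V_1 .
\]
Since $\tau>d/2$, a periodic function with a zero satisfies $\sup|v|\lesssim|v|_\TT$. Thus $V_h(Y)$ is bounded uniformly in $Y$. By duality,
\begin{equation}\label{eq:cell}
V(Y)=\min_{\sum w_y=1}E(Y,w),\qquad E(Y,w)=\sum_{z\ne0}\frac{|\widehat w(z)|^2}{|2\pi z|^{2\tau}},\qquad \widehat w(z)=\sum_{y\in Y}w_ye^{-2\pi iz\cdot y}.
\end{equation}
The \emph{$l$-fold tiling} of $(Y,w)$ consists of $l^d$ copies shrunk by the factor $l$, with weights $w_y/l^d$. It has squared error $l^{-2\tau}E(Y,w)$, and its error involves only frequencies in $l\ZZ^d\setminus\{0\}$. In particular, tiling preserves $|Y|^\gamma E(Y,w)$.

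Let $\Pi_t$ be a Poisson process of intensity $t$ on $\TT$. Let $\rho(m)$ be the infimal worst-case mean squared error for $\int_Uv$ over $|v|_\TT\le1$, among random rules whose number of nodes is bounded and has mean at most $m$. The three constants are
\[
\copt=\inf_Y|Y|^\gamma V(Y),\qquad
\ciid=\lim_{t\to\infty}t^\gamma\,\EE[V(\Pi_t);\Pi_t\ne\emptyset],\qquad
\cran=\liminf_{m\to\infty}m^{\gamma+1}\rho(m).
\]
We prove that the second limit exists and that all three constants are positive and finite.

\section{Exact asymptotics for quadrature}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}\label{as:kernel}
The kernel is $k(x,y)=(2\pi)^{-d}\int e^{i\xi\cdot(x-y)}S(\xi)\ud\xi$, where $S$ is even, continuous and positive, and $|\xi|^{2\tau}S(\xi)\to s_k\in(0,\infty)$ as $|\xi|\to\infty$. Here $\tau=\nu+d/2$ with $\nu>0$.
\end{assumption}

\begin{assumption}\label{as:tail}
The Borel probability measure $\PP$ satisfies $\sum_{z\in\ZZ^d}\PP(z+U)^\theta<\infty$.
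\end{assumption}

\begin{assumption}\label{as:iid}
The measure $\PP$ has density $p$. The nodes are i.i.d.\ from a probability measure $\QQ$ whose absolutely continuous part has density $q$. For some grid of congruent cubes, $\cJ(\underline q)<\infty$, where $\underline q$ equals on each cube the essential infimum of $q$ over that cube.
\end{assumption}

Under Assumption~\ref{as:kernel}, $\|u\|^2=(2\pi)^{-d}\int|\widehat u|^2/S$, and the RKHS is $H^\tau(\RR^d)$. A Mat\'ern kernel with variance $\sigma^2$ and lengthscale $\ell$ has $s_k=\sigma^2(4\pi)^{d/2}(2\nu/\ell^2)^\nu\Gamma(\tau)/\Gamma(\nu)$.

By H\"older's inequality, Assumption~\ref{as:tail} follows from a finite moment of any order greater than $\nu$, and it implies $\|p\|_\theta<\infty$. Assumption~\ref{as:iid} holds, for example, if $p$ is square integrable and supported on a cube on which $q$ is bounded below.

\subsection{Fixed designs}

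We start with a bound that applies to every sequence of designs. Write $\QQ_n=n^{-1}\sum_{i=1}^n\delta_{x_i}$ for the empirical measure of $X_n$. The designs need not be nested.

\begin{theorem}\label{thm:lower}
Suppose Assumptions~\ref{as:kernel} and \ref{as:tail} hold. If, along a sequence $n\to\infty$, $\QQ_n$ converges vaguely to a measure $\QQ$ whose absolutely continuous part has density $q$, then along that sequence
\[
\liminf n^\gamma e(X_n,\PP)^2\ge s_k\,\copt\,\cJ(q).
\]
\end{theorem}

\begin{theorem}\label{thm:opt}
Under Assumptions~\ref{as:kernel} and \ref{as:tail},
\[
\lim_{n\to\infty}n^\gamma e_n(\PP)^2=s_k\,\copt\,\|p\|_\theta^2 .
\]
If $p\ne0$ and $e(X_n,\PP)/e_n(\PP)\to1$, then $\QQ_n$ converges weakly to the measure with density $q_*$.
\end{theorem}

The limiting node density depends on the kernel only through $\nu$. It approaches $p$ as $\nu\to0$ and becomes flatter as $\nu$ grows. For the uniform measure on any bounded Borel set $\Omega$ of positive volume, the limit is $s_k\copt|\Omega|^{2\nu/d}$, whatever the shape of $\Omega$.

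\begin{remark}
Some tail condition is needed. For a fixed smooth bump $\psi\ge0$, multiplication by $\psi(\cdot/R)$ is bounded on $H^\tau$ uniformly in $R\ge1$. Applying Theorem~\ref{thm:opt} to multiples of $\psi(\cdot/R)\PP$ shows that $n^\gamma e_n(\PP)^2\to\infty$ if $\|p\|_\theta=\infty$.
\end{remark}

\subsection{Random designs}

\begin{theorem}\label{thm:iid}
The limit defining $\ciid$ exists and lies in $[\copt,\infty)$. Under Assumptions~\ref{as:kernel} and \ref{as:iid},
\[
n^\gamma e(X_n,\PP)^2\longrightarrow s_k\,\ciid\,\cJ(q)\qquad\text{in }L^1 .
\]
\end{theorem}

\begin{corollary}[The sampling problem]\label{cor:sampling}
Suppose Assumption~\ref{as:kernel} holds, and Assumption~\ref{as:iid} holds for the sampling density $q_*$. Then, for i.i.d.\ nodes from any fixed probability measure $\QQ$,
\[
\liminf_{n\to\infty}n^\gamma\,\EE\,e(X_n,\PP)^2\ge s_k\,\ciid\,\cJ(q).
\]
Hence $q_*$ is the only sampling distribution that attains the smallest value $s_k\ciid\|p\|_\theta^2$.
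\end{corollary}

Sampling from $q_*$ instead of optimizing the nodes therefore multiplies the variance asymptotically by $\ciid/\copt$, a factor that does not depend on $\PP$.

\section{Minimax error of randomized algorithms}\label{sec:ran}

When the integrand is fixed before the nodes are drawn, randomization gains a factor $n^{-1}$ in mean square. The dependence on $\PP$ turns out to be unchanged.

\begin{theorem}\label{thm:ran}
Under Assumptions~\ref{as:kernel} and \ref{as:tail},
\[
\lim_{n\to\infty}n^{\gamma+1}r_n(\PP)^2=\lim_{n\to\infty}n^{\gamma+1}r_n^{\rm lin}(\PP)^2=s_k\,\cran\,\|p\|_\theta^2 .
\]
\end{theorem}

The rules constructed in the proof again allocate their nodes according to $q_*$. The matching lower bound is a BQ posterior variance under a nearly least favorable Gaussian prior, which depends on $n$.

\section{Examples of constants and design rules}\label{sec:examples}

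\subsection{Lattices}

For a lattice $\Lambda$ of covolume one with dual $\Lambda^*$, put $c_\Lambda=\sum_{\xi\in\Lambda^*\setminus\{0\}}|2\pi\xi|^{-2\tau}$. Let $\omega_d$ be the volume of the unit ball.

\begin{proposition}\label{prop:constants}
Let $c_0=(4\pi)^{-2\tau}(\omega_d/2)^\gamma$. Then $c_0\le\copt\le c_\Lambda$ for every $\Lambda$, and $c_0/2\le\cran<\infty$. If $d=1$, then $\copt=2\zeta(2\tau)(2\pi)^{-2\tau}$ for every real $\tau>1/2$.
\end{proposition}

For $d=\tau=1$ this is the classical constant $1/12$. In that case $V(Y)$ is the sum of the cubed gaps divided by $12$, which gives $\ciid=1/2$.

Call $\Lambda$ \emph{certified} if, for each Gaussian $G(x)=e^{-a|x|^2}$, there is an even Schwartz function $\varphi$ with
\begin{equation}\label{eq:cert}
\varphi\le G,\qquad\widehat\varphi\ge0,\qquad\widehat\varphi(0)-\varphi(0)=\sum_{x\in\Lambda\setminus\{0\}}G(x).
\end{equation}
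Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} constructed such functions for $E_8$ and for the Leech lattice.

\begin{theorem}\label{thm:pos}
Suppose Assumptions~\ref{as:kernel} and \ref{as:tail} hold, and $\PP$ has a density that is locally square integrable and continuous almost everywhere. If $\Lambda\subset\RR^d$ is certified, then
\[
\lim_{n\to\infty}n^\gamma e_n^+(\PP)^2=s_k\,c_\Lambda\,\|p\|_\theta^2 .
\]
In particular, this holds for $d=8$ with $c_\Lambda=240\,(8\pi^2)^{-\tau}\zeta(\tau)\zeta(\tau-3)$, and for $d=24$ with the Leech lattice.
\end{theorem}

\subsection{Gaussian measures}

Let $\PP=\mathcal N(0,\Sigma)$. Then $q_*$ is the density of $\mathcal N(0,(1+\nu/d)\Sigma)$, and
\[
\|p\|_\theta^2=(2\pi)^\nu(\det\Sigma)^{\nu/d}(1+\nu/d)^{\nu+d}.
\]
Assumption~\ref{as:iid} holds for $q_*$, because $\underline{q_*}(x)\ge e^{-C(1+|x|)}q_*(x)$. In contrast, $\cJ(p)=\int p^{1-2\nu/d}$ is infinite when $\nu\ge d/2$. In that range, Corollary~\ref{cor:sampling} shows that drawing nodes from $\PP$ itself loses the optimal order.

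\section{Consequences for related kernel estimators}

Theorem~\ref{thm:lower} bounds every linear rule on the given nodes, including finite-feature rules such as those of \cite{ZhuLi}. It also measures the cost of equal weights, which are used in kernel herding, kernel thinning and other minimizers of the maximum mean discrepancy (MMD).

\begin{corollary}\label{cor:equal}
Under Assumptions~\ref{as:kernel} and \ref{as:tail}, every sequence of empirical measures $\QQ_n$ on $n$ points satisfies
\[
\liminf_{n\to\infty}n^\gamma\,\mathrm{MMD}_k(\QQ_n,\PP)^2\ge s_k\,\copt\int_{\{p>0\}}p^{1-2\nu/d}.
\]
\end{corollary}

By \eqref{eq:holder}, equal weights are asymptotically suboptimal whenever $p$ is not constant on $\{p>0\}$. For a Gaussian measure with $\nu\ge d/2$, they cannot attain the order $n^{-\gamma}$.

\section{Discussion}\label{sec:discussion}

For optimized nodes, independent nodes and general randomized algorithms, the best error separates into the kernel factor $s_k$, the measure factor $\|p\|_\theta^2$ and a cell constant. The first two factors are explicit, and so is the optimal node density.

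The main remaining question is whether $\copt=\min_\Lambda c_\Lambda$ for $d\ge2$, which in the plane corresponds to Stein's conjecture. We do not settle it, because the proof of Theorem~\ref{thm:pos} needs nonnegative weights. Our results also assume noiseless evaluations and finitely smooth stationary kernels. Vanishing noise levels and the variable-coefficient kernels of \cite{ZhuLi} would require modified cell problems or localization estimates.

\appendix

\section{Auxiliary lemmas}

Scaling $k$ scales all squared errors by the same factor, so we assume $s_k=1$. Cubes are half-open and parallel to the axes, and $s_B$ is the side of $B$.

Let $[u]_B$ be the Sobolev--Slobodeckij seminorm of order $\tau$ on $B$, and let $\|u\|_B^2=[u]_B^2+\|u\|_{L^2(B)}^2$. We use the following standard facts. Both squares are superadditive over disjoint cubes, and their sums are $\lesssim\|u\|^2$. Periodic functions satisfy $[v]_U\lesssim|v|_\TT$. A function on $U$ extends to $\RR^d$ with $H^\tau$ norm $\lesssim\|u\|_U$, and $\sup_U|u|\lesssim\|u\|_U$. The Bramble--Hilbert lemma \cite{DS} and scaling give
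\begin{equation}\label{eq:BH}
\inf_{\deg R<\tau}\ \sup_B|u-R|\lesssim s_B^\nu[u]_B ,
\end{equation}
where $R$ ranges over polynomials.

A set is \emph{$N$-fine} in $B$ if it meets each of the $N^d$ congruent subcubes of $B$. The first lemma is a standard estimate for functions with scattered zeros; compare \cite{NWW}.

\begin{lemma}\label{lem:zeros}
There is $N_0$ such that $\sup_B|u|\lesssim s_B^\nu[u]_B$ whenever $u$ vanishes on an $N_0$-fine set in $B$. If $N$ is a multiple of $N_0$ and $u$ vanishes on an $N$-fine set in $U$, then $\|u\|_{L^2(U)}\lesssim N^{-\tau}[u]_U$.
\end{lemma}

\begin{proof}
By Markov's inequality for polynomials, for large $N_0$ every $N_0$-fine set $Y$ satisfies $\sup_B|R|\le2\max_Y|R|$ when $\deg R<\tau$. If $u|_Y=0$, this gives $\sup_B|u|\le3\sup_B|u-R|$, and \eqref{eq:BH} applies. For the second claim, sum over the subcubes of side $N_0/N$.
\end{proof}

The next lemma handles remainders, tails and singular parts. For a finite signed measure $\mu$, put
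\[
\Theta(\mu)=\Big(\sum_{z\in\ZZ^d}|\mu|(z+U)^\theta\Big)^{1/\theta},\qquad
D_n(\mu)=n^{\gamma/2}e_n(\mu)+n^{(\gamma+1)/2}r_n^{\rm lin}(\mu).
\]

\begin{lemma}\label{lem:coarse}
Let $\Theta(\mu)<\infty$, and let $h$ be the density of the absolutely continuous part of $\mu$. Then
\[
D_n(\mu)\lesssim\Theta(\mu)\quad\text{for all }n,\qquad\limsup_nD_n(\mu)\lesssim\|h\|_\theta .
\]
If $\mu\ge0$, the same bounds hold for $n^{\gamma/2}e_n^+(\mu)$. On the torus, with $|\cdot|_\TT$ in place of $\|\cdot\|$, we have $D_n(\mu)\lesssim|\mu|(U)$ for $n\ge C$. The constants do not depend on $\mu$.
\end{lemma}

\begin{proof}
Take a partition obtained from the unit grid by cutting finitely many of its cubes into smaller congruent cubes. Discard the cubes with $|\mu|(B)=0$, and set
\[
J=\sum_B\big(|\mu|(B)s_B^\nu\big)^\theta,\qquad\kappa_B=\big(|\mu|(B)s_B^\nu\big)^\theta/J,\qquad m_B=cn\kappa_B .
\]
Assume that $m_B\ge1$ whenever $s_B<1$. This holds for all $n$ for the unit grid, and for large $n$ in general.

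Subdivide $B$ dyadically until every piece $B'$ satisfies
\begin{equation}\label{eq:pieces}
|\mu|(B')s_{B'}^{2\nu}\le|\mu|(B)s_B^{2\nu}m_B^{-\gamma}.
\end{equation}
If $m_B<1$, nothing is split and we place no nodes in $B$. Otherwise, at most $\min(2^{ld},m_B^\gamma2^{-2\nu l})$ cubes are split at generation $l$. The two bounds cross at $2^{ld}=m_B$, so there are $\lesssim m_B$ pieces. Place an $N_0$-fine grid in each piece. For small $c$, the resulting design $X$ has at most $n/2$ nodes.

Let $u|_X=0$. Lemma~\ref{lem:zeros}, or the Sobolev embedding when $m_B<1$, gives
$\int_Bu^2\ud|\mu|\lesssim|\mu|(B)s_B^{2\nu}m_B^{-\gamma}\|u\|_B^2$.
Since $|\mu|(B)^2s_B^{2\nu}=(J\kappa_B)^{\gamma+1}$,
\begin{equation}\label{eq:second}
\sum_B\frac{|\mu|(B)}{\kappa_B}\int_Bu^2\ud|\mu|\lesssim J^{\gamma+1}n^{-\gamma}\|u\|^2 .
\end{equation}
Draw $B$ with probability $\kappa_B$, and then a point from $|\mu|$ conditioned on $B$. The left side of \eqref{eq:second} is the second moment of the resulting unbiased importance sampling estimate of $\int u\ud\mu$. Jensen's inequality now bounds $e(X,\mu)$. For the randomized error, integrate the kernel interpolant of $f$ on $X$ exactly, and average $\lceil n/2\rceil$ such estimates for the residual $u$, which has $\|u\|\le\|f\|$. Thus $D_n(\mu)\lesssim J^{1/\theta}$.

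If $\mu\ge0$, replace the grid in each piece by a nonnegative rule with boundedly many nodes that is exact in degree less than $\tau$. Such a rule exists by Tchakaloff's theorem \cite{BT}. By \eqref{eq:BH}, Cauchy--Schwarz and \eqref{eq:pieces}, the squared error is
\[
\lesssim\sum_{B'}\mu(B')^2s_{B'}^{2\nu}\le\sum_B(J\kappa_B)^{\gamma+1}m_B^{-\gamma}\lesssim J^{\gamma+1}n^{-\gamma}.
\]

The unit grid has $J^{1/\theta}=\Theta(\mu)$. For the asymptotic bound, use cubes of side $b$ inside a large box. Their contribution to $J$ is the integral over the box of the $\theta$th power of the cube averages of $|\mu|$. As $b\to0$ these averages converge to $|h|$ almost everywhere. They are bounded in $L^1$ and $\theta<1$, so the contribution converges to the integral of $|h|^\theta$ over the box. The contribution from outside is small for a large box.

On the torus, use the single cube $U$ with $m_U\ge1$, and the interpolant of minimal seminorm.
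\end{proof}

A \emph{cutoff} is a function $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$. By $\chi\to1$ we mean convergence in $L^1(U)$. For finitely many disjoint cells $B_j=a_j+b_jU$ with $b_j\le1$, write
\[
T_ju(y)=b_j^{-\nu}u(a_j+b_jy),\qquad\chi_j(x)=\chi\big((x-a_j)/b_j\big).
\]
Inside $|\cdot|_\TT$, a function supported in $U$ is extended periodically.

\begin{lemma}[Localization]\label{lem:loc}
For every $\eps\in(0,1)$ and every cutoff $\chi$, there are $N$ and $A>0$, independent of the cells, with the following properties.
\begin{enumerate}
\item[(a)] If each $T_ju$ vanishes on an $N$-fine set in $U$, then $\sum_j|\chi T_ju|_\TT^2\le(1+\eps)\|u\|^2$.
\item[(b)] If all $b_j$ equal $b$, the $v_j$ are periodic, and $u=\sum_jT_j^{-1}(\chi v_j)$, then
\[
\|u\|^2\le(1+\eps/2)\sum_j\big(|v_j|_\TT^2+A\|v_j\|_{L^2(U)}^2\big).
\]
If each $v_j$ vanishes on an $N$-fine set, this is at most $(1+\eps)\sum_j|v_j|_\TT^2$.
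\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $M\ge\tau+1$, and write $\Delta_hu=u(\cdot+h)-u$. Choose $c_M$ so that
$c_M\int|e^{ih\cdot\xi}-1|^{2M}|h|^{-d-2\tau}\ud h=|\xi|^{2\tau}$.
For $\delta\le1$, define
\[
\cE_\delta(u;D)=c_M\int_{|h|\le\delta}\int_D|\Delta_h^Mu(x)|^2\ud x\,\frac{\mathrm dh}{|h|^{d+2\tau}} .
\]
On $\RR^d$ and on $\TT$, this form has the same Fourier multiplier $m_\delta$. It satisfies
$0\le|\xi|^{2\tau}-m_\delta(\xi)\lesssim\delta^{-2\tau}$ and $m_\delta(\xi)\lesssim\delta^2|\xi|^{2M}$.
By Assumption~\ref{as:kernel}, for every $\eps'\in(0,1)$ and all sufficiently small $\delta$,
\begin{align}
\cE_\delta(u;\RR^d)&\le(1+\eps')\|u\|^2,\label{eq:E1}\\
\|u\|^2&\le(1+\eps')\cE_{\delta b}(u;\RR^d)+C_{\eps'}(\delta b)^{-2\tau}\|u\|_{L^2}^2\qquad(b\le1),\label{eq:E2}\\
\cE_\delta(v;U)&\le|v|_\TT^2\le\cE_\delta(v;U)+C\delta^{-2\tau}\|v\|_{L^2(U)}^2\qquad(v\text{ periodic}).\label{eq:E3}
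\end{align}

Take $M\delta$ smaller than the distance from $\operatorname{supp}\chi$ to $\partial U$. For $|h|\le\delta$, if one of $x,x+h,\dots,x+Mh$ lies in $\operatorname{supp}\chi$, then all of them lie in $U$. So truncated energies do not couple different cells or different periods. In the product rule
\[
\Delta_h^M(\chi u)(x)=\sum_{l=0}^M\binom Ml\Delta_h^l\chi(x)\,\Delta_h^{M-l}u(x+lh),
\]
only values of $u$ in $U$ occur. Extending $u|_U$ to $\RR^d$, we see that each term with $l\ge1$ has $L^2$ norm at most
$C_\chi|h|^{l+\min(M-l,\tau)}\|u\|_U\le C_\chi|h|^{\tau+1}\|u\|_U$.
Therefore
\begin{equation}\label{eq:cut}
\cE_\delta(\chi u;\RR^d)^{1/2}\le\cE_\delta(u;U)^{1/2}+C_\chi\delta\|u\|_U .
\end{equation}

For (a), scaling gives $[T_ju]_U=[u]_{B_j}$ and $\cE_\delta(T_ju;U)=\cE_{\delta b_j}(u;B_j)\le\cE_\delta(u;B_j)$. By \eqref{eq:E3}, \eqref{eq:cut} and Lemma~\ref{lem:zeros},
\[
|\chi T_ju|_\TT\le\cE_\delta(u;B_j)^{1/2}+\big(C_\chi\delta+C(\delta N)^{-\tau}\big)[u]_{B_j}.
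\]
Take the $\ell^2$ norm in $j$ and use \eqref{eq:E1}. Then choose $\eps'$ and $\delta$ small, and $N$ large.

For (b), we have $\cE_{\delta b}(u;\RR^d)=\sum_j\cE_\delta(\chi v_j;\RR^d)$ and $b^{-2\tau}\|u\|_{L^2}^2\le\sum_j\|v_j\|_{L^2(U)}^2$. Insert these in \eqref{eq:E2}, and apply \eqref{eq:cut}, \eqref{eq:E3} and $\|v_j\|_U\lesssim|v_j|_\TT+\|v_j\|_{L^2(U)}$. This gives the first bound. Lemma~\ref{lem:zeros} gives the second after increasing $N$.
\end{proof}

Given a design $X$, let $Y_j=(X\cap B_j-a_j)/b_j$, and suppose that every $Y_j$ is $N$-fine. Since $\int\chi_ju=b_j^{\nu+d}\int_U\chi T_ju$, part (a) and Cauchy--Schwarz give, for real $g_j$,
\begin{equation}\label{eq:up}
e\Big(X,\sum_jg_j\chi_j\Big)^2\le(1+\eps)\sum_jg_j^2b_j^{2\nu+2d}V(Y_j).
\end{equation}
If all $b_j=b$ and an integrable function $g$ equals $g_j$ on $B_j$, then
\begin{equation}\label{eq:low}
e(X,g)^2\ge(1+\eps)^{-1}\sum_jg_j^2b^{2\nu+2d}V_\chi(Y_j).
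\end{equation}
To see this, apply (b) with $v_j$ equal to $g_jV_\chi(Y_j)^{1/2}$ times an extremal function for $V_\chi(Y_j)$.

Let $Z_N$ be the set of centers of the $N^d$ subcubes of $U$. Let $\cH_N$ be the Hilbert space of periodic $H^\tau$ functions vanishing on $Z_N$, with norm $|\cdot|_\TT$. The next lemma uses $0<\copt,\cran<\infty$, which is proved independently in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:cell}
Let $\eps\in(0,1)$. If $\chi$ is close enough to $1$, then for each $N$ there is $m_1$ with the following properties.
\begin{enumerate}
\item[(a)] $V_\chi(Y)\ge(1-\eps)\copt(|Y|+m_1)^{-\gamma}$ for every nonempty finite $Y$.
\item[(b)] For each $M>0$ there is a centered Gaussian element $v$ of $\cH_N$, with $\EE|v|_\TT^2\le1$, such that for every finite $Y$,
\[
\operatorname{Var}\Big(\int_U\chi v\ \Big|\ v|_Y\Big)\ge\ell_M(|Y|),\qquad
\ell_M(m):=\frac{(1-\eps)\cran}{M^{\gamma+1}}\Big[\gamma+2-(\gamma+1)\frac{m+m_1}{M}\Big].
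\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\|1-\chi\|_{L^1(U)}$. We choose $\alpha$ small in terms of $\eps$, then $\beta$ small in terms of $\alpha$, and finally $m_1\ge N^d$ large.

For (a), let $L=|Y|+m_1$. Lemma~\ref{lem:coarse} gives $Y'$ with $|Y'|\le\alpha L$ and $V_{1-\chi}(Y')^{1/2}\lesssim\beta(\alpha L)^{-\gamma/2}$. The claim follows from
\[
\copt^{1/2}\big((1+\alpha)L\big)^{-\gamma/2}\le V(Y\cup Y')^{1/2}\le V_\chi(Y)^{1/2}+V_{1-\chi}(Y')^{1/2}.
\]

For (b), consider a finite mixture of deterministic rules for $\int\chi v$. Let $m$ be its mean size and $r^2$ its worst-case mean squared error on the unit ball of $\cH_N$. Put $L=m+m_1$. We build a rule for $\int v$ on all periodic functions. Evaluate $v$ on $Z_N$ and integrate its minimal seminorm interpolant exactly. The residual lies in $\cH_N$ and has no larger seminorm. Apply to it the given mixture, and the rule of Lemma~\ref{lem:coarse} for $1-\chi$ with at most $\alpha L$ nodes. This shows that
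\[
\rho\big((1+\alpha)L\big)^{1/2}\le r+C\beta(\alpha L)^{-(\gamma+1)/2}.
\]
By the definition of $\cran$ and our choices, $r^2\ge(1-\eps)\cran(m+m_1)^{-\gamma-1}$. The right side is convex in $m$, and $\ell_M$ is one of its tangent lines. Hence $r^2\ge\ell_M(m)$.

For a deterministic rule $\mathcal B$ with $|\mathcal B|$ nodes, let $h_{\mathcal B}\in\cH_N$ represent its error functional. The set of operators $\Sigma\succeq0$ with $\operatorname{tr}\Sigma\le1$ is convex and weak-$*$ compact in the trace class. Consider the payoff
\[
\langle\Sigma h_{\mathcal B},h_{\mathcal B}\rangle-\ell_M(|\mathcal B|),
\]
averaged over a finite mixture of rules. It is affine in the mixture, and affine and weak-$*$ continuous in $\Sigma$. For every mixture, its maximum over $\Sigma$ is $r^2-\ell_M(m)\ge0$. By Fan's minimax theorem \cite{Fan}, a single $\Sigma$ makes the payoff nonnegative for every $\mathcal B$. Take $v\sim\mathcal N(0,\Sigma)$. Minimizing $\langle\Sigma h_{\mathcal B},h_{\mathcal B}\rangle$ over the weights on $Y$ gives the conditional variance.
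\end{proof}

If $p=0$, Theorems~\ref{thm:lower}, \ref{thm:opt} and \ref{thm:ran} are trivial or follow from Lemma~\ref{lem:coarse}. We assume $p\ne0$ from now on.

A \emph{step function} $g$ takes positive values $g_j$ on finitely many dyadic cells $B_j$ and vanishes elsewhere. The cells may be given a common side $b\le1$ that is as small as we wish. Step functions approximate $p$ in $\|\cdot\|_\theta$, and we write $g\to p$ for this convergence. With $J=\int g^\theta$ and $\kappa_j=g_j^\theta b^d/J$, we have
\begin{equation}\label{eq:step}
\sum_j\kappa_j=1,\qquad g_j^2b^{2\nu+2d}=(J\kappa_j)^{\gamma+1},\qquad J^{\gamma+1}=\|g\|_\theta^2 .
\end{equation}

\section{Proofs for fixed designs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\eps$, and choose $\chi$, $N$ and $m_1$ by Lemmas~\ref{lem:loc} and \ref{lem:cell}. Fix $\alpha>0$, a step function $g$, and a continuous compactly supported $\phi\ge0$. Lemma~\ref{lem:coarse} gives designs $X_n'$ with at most $\alpha n$ nodes and
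\[
\limsup n^{\gamma/2}e(X_n',\PP-g)\lesssim\alpha^{-\gamma/2}\|p-g\|_\theta .
\]
Let $\widetilde X$ be the union of $X_n$, $X_n'$ and a copy of $Z_N$ in each cell. Then $e(\widetilde X,g)\le e(X_n,\PP)+e(X_n',\PP-g)$.

Put $t_j=(|\widetilde X\cap B_j|+m_1)/(nb^d)$. By \eqref{eq:low} and Lemma~\ref{lem:cell}(a),
\[
n^\gamma e(\widetilde X,g)^2\ge\frac{1-\eps}{1+\eps}\,\copt\sum_jb^dg_j^2t_j^{-\gamma}.
\]
With $\phi_j=\inf_{B_j}\phi$, the weighted arithmetic--geometric mean inequality gives
\[
g_j^2t_j^{-\gamma}\ge(\gamma+1)g_j^\theta\phi_j^{\gamma/(\gamma+1)}-\gamma\phi_jt_j .
\]
Also $\limsup\sum_jb^d\phi_jt_j\le\int\phi\ud\QQ+\alpha\max\phi$. Let $n\to\infty$, $b\to0$, $g\to p$, $\alpha\to0$ and $\eps\to0$, in this order. We obtain
\[
\liminf n^\gamma e(X_n,\PP)^2\ge\copt\Big[(\gamma+1)\int p^\theta\phi^{\gamma/(\gamma+1)}-\gamma\int\phi\ud\QQ\Big].
\]
The measures $p^\theta\ud x$ and $\QQ$ are finite, so this extends to bounded Borel $\phi\ge0$ by bounded approximation in $L^1$ of their sum.

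Take $\phi=\min(L,p^2q^{-\gamma-1})$, redefined as zero on $\{p=0\}$ and on a Lebesgue null set carrying the singular part of $\QQ$. As $L\to\infty$, the integrand $(\gamma+1)p^\theta\phi^{\gamma/(\gamma+1)}-\gamma\phi q$ increases from zero to $p^2q^{-\gamma}$ on $\{p>0\}$. Monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Every sequence of empirical measures has a vaguely convergent subsequence, whose limit has mass at most one. Theorem~\ref{thm:lower} and \eqref{eq:holder} therefore give the lower bound.

For the upper bound, fix a periodic rule $(Y,w)$ with $m$ nodes and $\sum w_y=1$. Fix also a step function $g$, a cutoff $\chi$ and $\eps,\alpha\in(0,1)$. Put $\widetilde g=\sum_jg_j\chi_j$, so that by \eqref{eq:step},
\[
\int\widetilde gf=\sum_j(J\kappa_j)^{(\gamma+1)/2}\int_U\chi T_jf .
\]
Estimate the $j$th integral by the $l_j$-fold tiling of $(Y,w)$, where $l_j=\lfloor((1-\alpha)n\kappa_j/m)^{1/d}\rfloor$. This uses at most $(1-\alpha)n$ nodes. Let $H_l$ remove the Fourier modes with $|z|<l$. By Cauchy--Schwarz, the squared error is at most
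\begin{equation}\label{eq:tiled}
E(Y,w)\Big(\sum_j(J\kappa_j)^{\gamma+1}l_j^{-2\tau}\Big)\sum_j|H_{l_j}\chi T_jf|_\TT^2 .
\end{equation}

Let $\|f\|\le1$, and write $f=s+u$, where $s$ is the kernel interpolant on the copies of $Z_N$ in the cells. The function $s$ ranges over a bounded subset of a fixed finite-dimensional space. Hence $|H_{l_j}\chi T_js|_\TT\to0$ uniformly in $f$. Lemma~\ref{lem:loc}(a) applies to $u$, so the last sum in \eqref{eq:tiled} is at most $1+\eps+o(1)$. The middle factor is asymptotic to $\|g\|_\theta^2m^\gamma((1-\alpha)n)^{-\gamma}$.

Use the remaining nodes for $\PP-\widetilde g$, by Lemma~\ref{lem:coarse}. Then
\[
\limsup n^{\gamma/2}e_n(\PP)\le\Big(\frac{(1+\eps)\,m^\gamma E(Y,w)}{(1-\alpha)^\gamma}\Big)^{1/2}\|g\|_\theta+C\alpha^{-\gamma/2}\|p-\widetilde g\|_\theta .
\]
Let $\chi\to1$, $g\to p$, and then $\eps,\alpha\to0$. Taking the infimum over $(Y,w)$ proves the limit formula.

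If $X_n$ is asymptotically optimal, Theorem~\ref{thm:lower} shows that every vague limit point of $\QQ_n$ has $\cJ(q)\le\|p\|_\theta^2$. By \eqref{eq:holder}, $q=q_*$. This density accounts for all the mass, so $\QQ_n$ converges weakly to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
The MMD is the worst-case error of the equal-weight rule, so it is at least $e(X_n,\PP)$. Along a subsequence attaining a finite lower limit, it tends to zero. Testing on $C_c^\infty$ shows that $\QQ_n\to\PP$ vaguely. Apply Theorem~\ref{thm:lower} with $q=p$.
\end{proof}

\section{Proofs for random designs}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
\emph{Step 1: a bound in terms of local hole sizes.} Start from the grid in Assumption~\ref{as:iid}. Split a cube into its $2^d$ children if $X_n$ is $N_0$-fine in every child, and continue recursively. Let $s(x)$ be the side of the final cube containing $x$. Apply Lemma~\ref{lem:zeros} to the final cubes other than the initial ones. This gives $\int u^2s^{-2\tau}\lesssim\|u\|^2$ whenever $u|_{X_n}=0$. Hence
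\begin{equation}\label{eq:hardy}
e(X_n,h)^2\lesssim\int h^2s^{2\tau}.
\end{equation}
If $s(x)=\sigma$, then one of $(2N_0)^d$ specified cubes of side $\sigma/(2N_0)$ is empty. This has probability at most $C\exp(-cn\underline q(x)\sigma^d)$. Summing over dyadic $\sigma$ gives
\begin{equation}\label{eq:moments}
\EE\,s(x)^\beta\le C_\beta\big(n\underline q(x)\big)^{-\beta/d}\quad(\beta>0),\qquad
n^\gamma\,\EE\,e(X_n,h)^2\lesssim\int h^2\underline q^{-\gamma}
\end{equation}
for deterministic $h$. The same argument on the torus gives
\begin{equation}\label{eq:poisson}
t^\gamma\,\EE[V_h(\Pi_t);\Pi_t\ne\emptyset]\lesssim\|h\|_{L^2(U)}^2 .
\end{equation}
In particular, $a(t):=t^\gamma\EE[V(\Pi_t);\Pi_t\ne\emptyset]$ is bounded.

Let $O$ be the union of the interiors of the grid cubes on which $\underline q>0$. We first treat a function $g\in C_c(O)$ in place of $p$. On a neighborhood of its support, $\underline q\ge q_0$ for some $q_0>0$. Put
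\[
W_n=n^\gamma e(X_n,g)^2,\qquad L(t)=\int g^2q^{-\gamma}a(tq).
\]

\emph{Step 2: averaging over small cells.} Fix $\eps$, $\chi$, the corresponding $N$, and $t>0$. Use the cells of the grid of side $b=(t/n)^{1/d}$ that meet $\operatorname{supp}g$. Let $g_j$ be the value of $g$ at the center of $B_j$. For every bounded measurable function $\Psi$ of configurations,
\begin{equation}\label{eq:lln}
\sum_jb^dg_j^2\Psi(Y_j)\longrightarrow\int g(x)^2\,\EE\Psi(\Pi_{tq(x)})\ud x\qquad\text{in }L^2 .
\end{equation}
Indeed, by Lebesgue differentiation, for almost every $x$ the measure $n\QQ$ on the cell containing $x$, rescaled to $U$, converges in total variation to $tq(x)\ud y$. The Poisson approximation to the binomial then shows that the configuration in this cell converges in total variation to $\Pi_{tq(x)}$. So the means in \eqref{eq:lln} converge. Replacing one node changes the sum by $O(1/n)$, so its variance is $O(1/n)$ by the Efron--Stein inequality.

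Call a cell \emph{good} if $Y_j$ is $N$-fine. For large $n$, a cell fails to be good with probability at most $\beta_t=N^d\exp(-tq_0N^{-d})$.

\emph{Step 3: upper bound.} Let $\widetilde g=\sum_{j\text{ good}}g_j\chi_j$. By \eqref{eq:up} and \eqref{eq:lln},
\[
\limsup n^\gamma\,\EE\,e(X_n,\widetilde g)^2\le(1+\eps)L(t).
\]
On $B_j$ we have $|g-\widetilde g|\le o(1)+\|g\|_\infty(1-\chi_j+\mathbf 1_{\{j\text{ not good}\}})$. Use \eqref{eq:hardy}, Cauchy--Schwarz, and \eqref{eq:moments} with $\beta=4\tau$. This gives
\[
\limsup n^\gamma\,\EE\,e(X_n,g-\widetilde g)^2\le C_{g,q}\big(\|1-\chi\|_{L^2(U)}^2+\beta_t^{1/2}\big).
\]
Let $t\to\infty$, then $\chi\to1$ and $\eps\to0$. We obtain $\limsup\EE W_n\le\liminf_{t\to\infty}L(t)$.

\emph{Step 4: lower bound.} Let $\overline g=\sum_jg_j\mathbf 1_{B_j}$. By \eqref{eq:moments}, $n^\gamma\EE\,e(X_n,g-\overline g)^2\to0$. Apply \eqref{eq:low} to the good cells. By \eqref{eq:lln}, $n^\gamma e(X_n,\overline g)^2$ is bounded below by a variable that converges in probability to
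\[
(1+\eps)^{-1}\int g^2\,t^\gamma\,\EE[V_\chi(\Pi_{tq});\ \Pi_{tq}\text{ is }N\text{-fine}].
\]
The triangle inequality gives $V_\chi\ge V-2(VV_{1-\chi})^{1/2}$. Together with \eqref{eq:poisson}, it yields, for every $\lambda>0$,
\[
\lambda^\gamma\,\EE[V_\chi(\Pi_\lambda);\ \Pi_\lambda\text{ is }N\text{-fine}]\ge a(\lambda)-C\|1-\chi\|_{L^2(U)}-C\lambda^\gamma N^de^{-\lambda N^{-d}}.
\]
Take $\lambda=tq(x)\ge tq_0$. Letting $t\to\infty$, $\chi\to1$ and $\eps\to0$, we find that $\Pr(W_n<\xi)\to0$ for every $\xi<\limsup_{t\to\infty}L(t)$.

\emph{Step 5: conclusion.} Steps 3 and 4 give $\limsup L\le\liminf L$. For $\QQ$ uniform on $U$ we have $L(t)=a(t)\int g^2$, so $a(t)$ converges to a finite limit $\ciid$. The definition of $\copt$ and the concentration of $|\Pi_t|/t$ at one give $\ciid\ge\copt$.

For general $\QQ$, dominated convergence gives $L(t)\to\ciid\int g^2q^{-\gamma}$. The variables $W_n$ are asymptotically at least this limit in probability and at most this limit in mean. They therefore converge to it in $L^1$, and their square roots converge in $L^2$. Finally, approximate $p$ by $g\in C_c(O)$ in $L^2(\underline q^{-\gamma}\ud x)$, and use \eqref{eq:moments} and the triangle inequality.
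\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sampling}]
The mixture $(\QQ+\alpha q_*)/(1+\alpha)$ satisfies Assumption~\ref{as:iid}. Except with exponentially small probability, a sample of size $\lceil(1+2\alpha)n\rceil$ from it contains at least $n$ draws from the component $\QQ$. The error is bounded and decreases when nodes are added. Theorem~\ref{thm:iid} thus bounds the lower limit from below by
\[
\ciid\Big(\frac{1+\alpha}{1+2\alpha}\Big)^\gamma\cJ(q+\alpha q_*).
\]
Let $\alpha\to0$, and use monotone convergence and \eqref{eq:holder}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ran}}

\emph{Upper bound.} Fix $\eps$, $\alpha<1/4$, a step function $g$, a cutoff $\chi$ and the corresponding $N$. Choose $m\ge N^d/\alpha$ and a periodic random rule of bounded size, with mean size at most $m$ and worst-case mean squared error at most $(\cran+\eps)m^{-\gamma-1}$. Its weights sum to one almost surely, since constants have seminorm zero. After an independent uniform shift of its nodes, it is therefore unbiased, and its worst-case mean squared error is no larger.

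Let $K=\lfloor(1-4\alpha)n/m\rfloor$. Cut the $i$th cube of $g$ into $\lfloor(K\kappa_i)^{1/d}\rfloor^d$ congruent cells. There are at most $K$ cells. If cell $j$ has side $b_j$ and $g$ equals $g_j$ on it, then uniformly in $j$,
\[
g_j^2b_j^{2\nu+2d}=(1+o(1))(J/K)^{\gamma+1}.
\]
Put $\widetilde g=\sum_jg_j\chi_j$. Evaluate $f$ on a copy of $Z_N$ in every cell, and write $f=s+u$ with $s$ the kernel interpolant. Compute $\int\widetilde gs$ exactly, and estimate each $\int_U\chi T_ju$ with an independent copy of the periodic rule. The cell errors are independent and centered. By Lemma~\ref{lem:loc}(a), the mean squared error for $\int\widetilde gf$ is at most
\[
(1+\eps+o(1))(\cran+\eps)\Big(\frac J{Km}\Big)^{\gamma+1}\|f\|^2 .
\]

Apply Lemma~\ref{lem:coarse} with at most $\alpha n$ nodes to each of $\PP-g$ and $g-\widetilde g$. For the latter, $\Theta(g-\widetilde g)\le C_g\|1-\chi\|_{L^1(U)}$ uniformly in $n$.

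The combined rule is linear and nonadaptive, and has mean size at most $(1-\alpha)n$. By Hoeffding's inequality, its size exceeds $n$ with exponentially small probability. On that event, use no nodes and output zero, which adds an exponentially small term to the risk. Thus
\[
\limsup n^{(\gamma+1)/2}r_n^{\rm lin}(\PP)\le\Big(\frac{(1+\eps)(\cran+\eps)}{(1-4\alpha)^{\gamma+1}}\Big)^{1/2}\|g\|_\theta
+\frac{C\|p-g\|_\theta+C_g\|1-\chi\|_{L^1(U)}}{\alpha^{(\gamma+1)/2}} .
\]
Let $\chi\to1$, $g\to p$, and then $\eps,\alpha\to0$.

\emph{Lower bound.} Subtracting two algorithms gives $r_{n+m}(g)\le r_n(\PP)+r_m^{\rm lin}(\PP-g)$. Take $m=\lfloor\alpha n\rfloor$ and use Lemma~\ref{lem:coarse}, letting $g\to p$ and then $\alpha\to0$. It suffices to prove that, for every step function $g$,
\[
\liminf n^{\gamma+1}r_n(g)^2\ge\cran\|g\|_\theta^2 .
\]
Choose $\eps$, $\chi$, $N$ and $m_1$ as in Lemmas~\ref{lem:loc} and \ref{lem:cell}. Let $g$ have $K$ cells of side $b$. Take independent Gaussian elements $v_j$ from Lemma~\ref{lem:cell}(b) with $M=n\kappa_j$, and put
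\[
f=\sum_j\kappa_j^{1/2}\,T_j^{-1}(\chi v_j).
\]
By Lemma~\ref{lem:loc}(b), $\|f\|^2\le(1+\eps)\sum_j\kappa_j|v_j|_\TT^2$. Each $|v_j|_\TT^2$ has mean at most one and variance at most two. Chebyshev's inequality gives
\[
\Pr(\|f\|>1+\eps)\le\beta:=2\eps^{-2}\max_j\kappa_j ,
\]
and $\beta\to0$ as $b\to0$.

Run any algorithm on $f$. Whenever it queries a point of $B_j$, reveal also the corresponding value of $v_j$. Each node is determined by the seed and the earlier values. Conditioning on one value at a time therefore shows that, given the seed and all revealed values, the $v_j$ are independent Gaussians. Their covariances are those obtained by treating the realized nodes as fixed; see also \cite[Chapter 6]{TWW}.

If $n_j$ nodes fall in $B_j$, then $\sum_jn_j\le n$. By \eqref{eq:step}, $\int gf$ is conditionally normal with variance at least
\[
\sum_j\kappa_j(J\kappa_j)^{\gamma+1}\ell_{n\kappa_j}(n_j)\ \ge\ \sigma_n^2:=(1-\eps)\cran\Big(\frac Jn\Big)^{\gamma+1}\Big[1-\frac{(\gamma+1)Km_1}{n}\Big].
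\]
Let $Z$ be standard normal and $L>0$. For large $n$, the error $\mathcal D$ of the algorithm satisfies $\EE\min(\mathcal D^2,L\sigma_n^2)\ge\sigma_n^2\,\EE\min(Z^2,L)$, because a normal variable is most concentrated near zero when it is centered. Restricting to $\{\|f\|\le1+\eps\}$ loses at most $L\sigma_n^2\beta$. After rescaling the ball,
\[
(1+\eps)^2r_n(g)^2\ge\sigma_n^2\big(\EE\min(Z^2,L)-L\beta\big).
\]
Let $n\to\infty$, $b\to0$, $L\to\infty$ and $\eps\to0$. Since $r_n\le r_n^{\rm lin}$, the proof is complete.\qed

\section{Proofs for the constants}\label{app:const}

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
Let $(Y,w)$ have $\sum w_y=1$, and let $\mathcal Z$ be the set of integer points in the ball of radius $R$ about the origin. The Hermitian matrix $(\widehat w(z-z'))_{z,z'\in\mathcal Z}$ has trace $|\mathcal Z|$ and rank at most $|Y|$. Hence
\begin{equation}\label{eq:rank}
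\sum_{z\ne z'}|\widehat w(z-z')|^2\ge|\mathcal Z|^2/|Y|-|\mathcal Z| .
\end{equation}
Choose $\omega_dR^d=2m$ and let $m\to\infty$, so that $|\mathcal Z|\sim2m$.

If $|Y|=m$, each difference occurs at most $|\mathcal Z|$ times in \eqref{eq:rank}. This gives $E(Y,w)\ge(1+o(1))(4\pi R)^{-2\tau}$. By tiling, $\copt\ge c_0$.

For a random rule with mean size at most $m$ and risk $r^2$, testing on sines and cosines gives $\EE|\widehat w(z)|^2\le r^2|2\pi z|^{2\tau}$ for $z\ne0$. Take expectations in \eqref{eq:rank} and use $\EE|Y|^{-1}\ge1/m$. This yields $\cran\ge c_0/2$. Lemma~\ref{lem:coarse} gives $\cran<\infty$.

Write $\Lambda^*=\mathbf B\ZZ^d$, and let $\mathbf B_t$ be obtained by rounding the entries of $t\mathbf B$ to integers. The dual of $\mathbf B_t\ZZ^d$, taken modulo $\ZZ^d$, has $m=|\det\mathbf B_t|\sim t^d$ points. With equal weights,
\begin{equation}\label{eq:lattice}
m^\gamma E(Y,w)=m^\gamma\sum_{z\ne0}|2\pi\mathbf B_tz|^{-2\tau}\longrightarrow c_\Lambda\qquad(t\to\infty).
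\end{equation}
Thus $\copt\le c_\Lambda$.

For $d=1$ we use the following theorem \cite{Nguyen}. Suppose convolution with a continuous periodic kernel $K$ does not increase the number of cyclic sign changes. Then, among all rules with $m$ nodes and real weights, the worst-case error over $\{K*\varphi:\|\varphi\|_{L^2}\le1\}$ is minimized by equidistant nodes with equal weights.

The periodic heat kernel has this property. For $\sum w_y=1$, put $E_t=\sum_{z\ne0}e^{-t|2\pi z|^2}|\widehat w(z)|^2$. For the heat kernel at time $t/2$, the best scalar multiple of $w$ has squared error $E_t/(1+E_t)$. So the equidistant equal-weight rule minimizes $E_t$ for every $t$. The identity
\begin{equation}\label{eq:subord}
|\xi|^{-2\tau}=\Gamma(\tau)^{-1}\int_0^\infty t^{\tau-1}e^{-t|\xi|^2}\ud t
\end{equation}
shows that it also minimizes $E(Y,w)$, with value $2\zeta(2\tau)(2\pi m)^{-2\tau}$.
\end{proof}

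\begin{proof}[Proof of Theorem~\ref{thm:pos}]
\emph{Upper bound.} Since $p$ is continuous almost everywhere, there are step functions $g\le p$ with $g\to p$. Repeat the upper bound of Theorem~\ref{thm:opt} with the equal-weight rules in \eqref{eq:lattice}. The rule for $\widetilde g$ has nonnegative weights. The remainder $\PP-\widetilde g$ is nonnegative, so the bound for $e_n^+$ in Lemma~\ref{lem:coarse} applies to it.

\emph{Lower bound.} For a Gaussian $G$ and $\varphi$ as in \eqref{eq:cert}, the function $F=G-\varphi$ satisfies $F\ge0$ and $\widehat F\le\widehat G$. By Poisson summation,
\[
F(0)-\widehat F(0)=\sum_{\xi\in\Lambda^*\setminus\{0\}}\widehat G(2\pi\xi).
\]
Approximate \eqref{eq:subord} from below by finite sums of Gaussians, evaluating $e^{-t|\xi|^2}$ at the right endpoints of a partition of a long $t$-interval. Summing the corresponding functions $F$, we get for each $\eps\in(0,1)$ an even Schwartz function with
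\[
F\ge0,\qquad\widehat F(\xi)\le|\xi|^{-2\tau},\qquad F(0)-\widehat F(0)\ge c_\Lambda-\eps .
\]

Let $\mu_n$ be nonnegative measures with at most $n$ atoms, and let $\delta_n$ be the worst-case errors of the corresponding rules. We may pass to a subsequence attaining the lower limit, and assume $\delta_n^2=O(n^{-\gamma})$. Fix a cutoff $\chi$ and the cells $B_j$ of side $b$ in a large box.

Push $b^{-d}\chi_j\PP$ and $b^{-d}\chi_j\mu_n$ forward to $U$ by $x\mapsto(x-a_j)/b$. This gives the density $h_j=\chi\,p(a_j+b\,\cdot)\in L^2(U)$ and a nonnegative measure $\mu_{n,j}$ with $n_j$ atoms. Put $\lambda_j=h_j-\mu_{n,j}$, and use hats for the Fourier coefficients of these measures. The dual form of the first bound in Lemma~\ref{lem:loc}(b) is
\begin{equation}\label{eq:dual}
(1+\eps)\delta_n^2\ge b^{2\nu+2d}\sum_jW_j,\qquad W_j:=\sum_{z\in\ZZ^d}\frac{|\widehat\lambda_j(z)|^2}{|2\pi z|^{2\tau}+A}.
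\end{equation}
In particular, $W_j=O(n^{-\gamma})$ and $\widehat\lambda_j(0)\to0$.

Fix $j$. Put $m_j=n_j+\sqrt n$, $\sigma=m_j^{-1/d}$ and $F_z=\widehat F(2\pi\sigma z)$. By Poisson summation,
\[
\sum_zF_ze^{2\pi iz\cdot y}=m_j\sum_{z}F\big((y+z)/\sigma\big).
\]
This is nonnegative, and at least $m_jF(0)$ at $y=0$. The weights of $\mu_{n,j}$ are nonnegative, so we may drop the off-diagonal terms of the quadratic form. Cauchy--Schwarz then gives
\begin{equation}\label{eq:LP}
\sum_zF_z|\widehat\mu_{n,j}(z)|^2\ge F(0)\,\widehat\mu_{n,j}(0)^2=F(0)\Big(\int h_j\Big)^2+o(1).
\end{equation}
Expand the left side using $\widehat\mu_{n,j}=\widehat h_j-\widehat\lambda_j$.
\begin{itemize}
\item Since $F_z\le\widehat F(0)$, the term in $|\widehat h_j|^2$ is at most $\widehat F(0)\int h_j^2$.
\item The square of the cross term is at most
$4m_j^\gamma W_j\sum_zF_z^2\big(|2\pi\sigma z|^{2\tau}+A\sigma^{2\tau}\big)|\widehat h_j(z)|^2$.
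Here $m_j^\gamma W_j=O(1)$, and the sum tends to zero by dominated convergence.
\item We have $F_z(|2\pi\sigma z|^{2\tau}+A\sigma^{2\tau})\le1+A\sigma^{2\tau}\widehat F(0)$. So the term in $|\widehat\lambda_j|^2$ is at most $(1+o(1))m_j^\gamma W_j$.
\end{itemize}
It follows from \eqref{eq:LP} that
\[
\liminf m_j^\gamma W_j\ge A_j:=\max\Big\{0,\ F(0)\Big(\int h_j\Big)^2-\widehat F(0)\int h_j^2\Big\}.
\]
Since $\sum_jm_j\le n+o(n)$, \eqref{eq:dual} and H\"older's inequality give
\[
(1+\eps)\liminf n^\gamma\delta_n^2\ge\Big(\sum_jb^dA_j^{\theta/2}\Big)^{\gamma+1}.
\]
Let $b\to0$. At each continuity point $x$ of $p$, the value $A_j$ of the cell containing $x$ tends to
$p(x)^2\max\{0,F(0)(\int\chi)^2-\widehat F(0)\int\chi^2\}$.
Apply Fatou's lemma, let $\chi\to1$, let the box exhaust $\RR^d$, and let $\eps\to0$. The lower limit is at least $c_\Lambda\|p\|_\theta^2$.

Finally, $E_8$ is self-dual and has $240\sum_{l\mid m}l^3$ vectors of squared length $2m$, which gives the stated value of $c_\Lambda$.
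\end{proof}

\end{document}
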